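\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\def\Tr{{\rm Tr}\,}
\def\Md{\mathcal M}
\def\Dd{\mathcal D}
\def\Rd{\mathcal R}

\begin{document}
\title{Curvature bounds and the Bures and Wigner-Yanase metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
{\small We determine the monotone metrics on $n\times n$ density matrices that satisfy a curvature bound. For $n\ge4$, the sectional curvature is bounded below only for the Bures and Wigner-Yanase metrics, and bounded above only for the latter. For $n\ge3$, the Wigner-Yanase metric is the only one with bounded scalar curvature. In particular, no other has constant scalar curvature, which answers a question of Gibilisco and Isola. We also find all homogeneous kernel metrics on positive definite matrices of size $n\ge3$, apart from the scale invariant ones, whose sectional curvature does not change sign.}

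\section{Introduction.}

The Fisher metric makes the probability simplex a part of a sphere of radius $2$, so that its sectional curvature is $1/4$. On the manifold $\Dd_n$ of invertible $n\times n$ density matrices, the role of the Fisher metric is shared by the monotone metrics, which were classified by Petz \cite{petz96} in terms of operator monotone functions. Their curvature has been studied since \cite{petz94}, and a general formula for the scalar curvature is due to Dittmann \cite{ditt00}.

Two monotone metrics remain tied to a sphere. The Wigner-Yanase (WY) metric is the pull-back of a round metric by $\rho\mapsto2\sqrt\rho$, \cite{giis}. The Bures metric is the quotient of a round metric on the space of purifications, \cite{uhl,bjl}. Their sectional curvatures are therefore equal to $1/4$ and at least $1/4$, respectively.

Gibilisco and Isola \cite[Section 6]{giis} asked whether other monotone metrics have constant sectional or scalar curvature. Jen\v cov\'a \cite{jen} proved that the WY metric is the only flat monotone metric on the cone of positive definite matrices, which amounts to constant curvature $1/4$ on $\Dd_n$. The metrics of constant sectional curvature were recently classified in \cite{const}. For $n=2$ there are other examples. For $n\ge3$, it is shown there that every monotone metric except the WY metric has unbounded sectional curvature.

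We strengthen this last result in two directions. First, we replace the sectional curvature by the scalar curvature, which settles the scalar part of the question for all $n\ge3$. Second, we consider bounds from one side only. A one-sided bound is a differential inequality, and one might expect it to hold for a large set of operator monotone functions. We will see that it implies an equation, which has just two operator monotone solutions.

This second argument does not need monotonicity, and we carry it out for the homogeneous kernel metrics of Hiai and Petz \cite{hipe}. These include the mixed-power-Euclidean metrics of Thanwerdas and Pennec \cite{thpe}, who proved that negative sectional curvatures occur in this family and observed numerically that positive ones occur as well, except in the flat and power-affine cases. We will prove this observation.

Section \ref{sec:metrics} describes the metrics in spectral coordinates. In Section \ref{sec:planes}, we find a curve of tangent planes along which the curvature has no terms of order less than three. If the curvature has a fixed sign, the cubic term must vanish too. This is a functional equation, which is analyzed in Section \ref{sec:equation}. The sectional and scalar curvatures are then treated in Sections \ref{sec:sectional} and \ref{sec:scalar}.

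For monotone metrics, the results are as follows. If $n\ge4$, the sectional curvature of $\Dd_n$ is unbounded both above and below, unless the metric is Bures or WY. If $n=3$, it takes values on both sides of $1/4$, with the same two exceptions; we do not classify other one-sided bounds in this dimension. For all $n\ge3$, the scalar curvature is unbounded unless the metric is WY.

\section{Kernel metrics in spectral coordinates.}\label{sec:metrics}

Let $\Md_n$ be the manifold of positive definite complex $n\times n$ matrices. Let $\Md_n^{\mathbb R}$ and $\Dd_n$ be the submanifolds of real matrices and of matrices with unit trace. A smooth symmetric function $c:(0,\infty)^2\to(0,\infty)$ defines the kernel metric
$$
\lambda_\rho(X,Y)=\Tr X\,c(L_\rho,R_\rho)(Y),
$$
where $X,Y$ are hermitian and $L_\rho,R_\rho$ denote multiplication by $\rho$ from the left and from the right. We say that $\lambda$ has {\em order} $\alpha$ if $c(1,1)=1$ and $c$ is homogeneous of degree $2\alpha-2$. We always assume $\alpha\neq0$, that is, we exclude the scale invariant metrics.

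By \cite{petz96}, the (normalized) monotone metrics are those with
$$
c(x,y)=\frac1{yF(x/y)},
$$
where $F:(0,\infty)\to(0,\infty)$ is operator monotone, $F(x)=xF(1/x)$ and $F(1)=1$. They have order $1/2$.

We will compute with the rescaled metric $g=\alpha^2\lambda$. Write $\rho=U{\rm diag}(x_1,\dots,x_n)U^*$ and put $r_i=x_i^\alpha$, $\theta=U^*dU$. The matrix $U^*d\rho\,U$ has diagonal entries $dx_i$ and off-diagonal entries $(x_j-x_i)\theta_{ij}$. Hence, where the eigenvalues are distinct,
\begin{equation}\label{eq:g}
g=\sum_i dr_i^2+2\sum_{i<j}m(r_i,r_j)|\theta_{ij}|^2,\qquad
m(x^\alpha,y^\alpha)=\alpha^2(x-y)^2c(x,y).
\end{equation}
The function $m$ is symmetric and homogeneous of degree $2$, so that
$$
m(r,s)=\frac{rs}{q(\log(r/s))}
$$
for an even positive function $q$ on $\mathbb R\setminus\{0\}$. We call $q$ the {\em profile} of the metric. Since $m(r,s)/(r-s)^2$ is smooth and equal to $1$ on the diagonal, the function $u^2q(u)$ is smooth, even and equal to $1$ at $0$. Thus, for some constant $q_0$,
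\begin{equation}\label{eq:q0}
q(u)=u^{-2}+q_0+O(u^2),\qquad q'(u)=-2u^{-3}+O(u).
\end{equation}
By (\ref{eq:g}), two metrics $g$ with the same profile are related by a power map of $\Md_n$.

We will use the notation $u_i=\log r_i$, $\eta=1-q'/q$ and
$$
m_{ij}=m(r_i,r_j),\qquad q_{ij}=q(u_i-u_j),\qquad \eta_{ij}=\eta(u_i-u_j).
$$
With $\partial_i=\partial/\partial r_i$, we then have
\begin{equation}\label{eq:eta}
r_i\partial_i\log m_{ij}=\eta_{ij},\qquad \eta_{ij}+\eta_{ji}=2.
\end{equation}

\begin{example}\label{ex:wy}
The WY metric is given by $F(x)=\frac14(1+\sqrt x)^2$. Here $m(r,s)=(r-s)^2$ and the profile is
$$
q_W(u)=\frac1{4\sinh^2(u/2)}=\frac{1+\cosh u}{2\sinh^2u}.
$$
The metric $g$ of order $\alpha$ with this profile is the pull-back of the Hilbert-Schmidt metric by $\rho\mapsto\rho^\alpha$. It is flat and is called power-Euclidean.
\end{example}

\begin{example}\label{ex:bures}
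The Bures metric is given by $F(x)=\frac12(1+x)$ and has the profile
$$
q_B(u)=\frac{\cosh u}{\sinh^2u}.
$$
The map $A\mapsto AA^*$ is a Riemannian submersion from the invertible matrices, with the Hilbert-Schmidt metric, onto $(\Md_n,g)$, see \cite{bjl}. By O'Neill's formula \cite{oneill}, the sectional curvature is nonnegative. The same is then true for the metrics of other orders with profile $q_B$. These are the alpha-Procrustes metrics of \cite{minh}.
\end{example}

The following standard facts allow us to pass between the manifolds.

\begin{lemma}\label{lemma:transfer}
\begin{enumerate}
\item[(i)] The submanifold $\Md_n^{\mathbb R}\subset\Md_n$ is totally geodesic. For $k<n$ and $\sigma\in\Md_{n-k}$, the map $\rho\mapsto\rho\oplus\sigma$ is a totally geodesic isometric embedding of $\Md_k$ into $\Md_n$, and similarly for real matrices.
\item[(ii)] Let $\lambda$ be monotone. For a plane tangent to $\Dd_n$, the sectional curvature in $(\Dd_n,\lambda)$ exceeds that in $(\Md_n,\lambda)$ by $1/4$. At the points of $\Dd_n$, the two scalar curvatures differ by a constant.
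\item[(iii)] Let $\lambda$ be monotone and let $K\ne0$ be a sectional curvature of $(\Md_n,\lambda)$ at $\rho\in\Dd_n$. Then $(\Dd_n,\lambda)$ has a plane at $\rho$ with curvature $1/4+\tau K$, for some $\tau\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The real matrices and the block diagonal matrices are the fixed point sets of two isometries, complex conjugation and conjugation by $I_k\oplus(-I_{n-k})$. On the block diagonal matrices, the metric is the product metric of $\Md_k\times\Md_{n-k}$. This proves (i).

For $\alpha=1/2$ we have $\Tr\rho=\sum_ir_i^2$, and (\ref{eq:g}) shows that $g=dt^2+t^2g|_{\Dd_n}$, where $t=\sqrt{\Tr\rho}$. The curvature tensor of such a cone vanishes if one of its arguments is $\partial_t$. On planes tangent to $\{t=1\}$, the sectional curvature is that of $g|_{\Dd_n}$ minus $1$. As $\lambda=4g$, we get (ii). For (iii), project two vectors spanning the plane orthogonally to $T_\rho\Dd_n$. This preserves the value of the curvature tensor and does not increase the area.
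\end{proof}

\section{A cubic term in the sectional curvature.}\label{sec:planes}

In this section, we work near a point of $\Md_3^{\mathbb R}$ with distinct eigenvalues, and $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$. Locally, the manifold is the product of an open set in $\mathbb R^3$, with coordinates $r_1,r_2,r_3$, and an open set in $SO(3)$.

Let $Z_k$ be the left invariant vector field on $SO(3)$ that generates the rotations about the $k$-th axis, so that $[Z_i,Z_j]=Z_k$. Put
$$
h_k=\sqrt{2m_{ij}},\qquad E_k=\frac{Z_k}{h_k},\qquad
\mu_k=d\log h_k,\qquad
\gamma_k=\frac{h_i^2+h_j^2-h_k^2}{2h_1h_2h_3}.
$$
By (\ref{eq:g}), the fields $\partial_1,\partial_2,\partial_3,E_1,E_2,E_3$ are orthonormal. The letters $v,w$ will denote linear combinations of $\partial_1,\partial_2,\partial_3$. We let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and consider the symmetric bilinear form
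$$
\Rd(X\wedge Y,Z\wedge W)=g(R(X,Y)W,Z).
$$
The sectional curvature of the plane spanned by $X,Y$ has the sign of $\Rd(X\wedge Y,X\wedge Y)$.

\begin{lemma}\label{lemma:R}
We have $\Rd(v\wedge w,\,\cdot\,)=0$ and
\begin{eqnarray}
\Rd(v\wedge E_k,w\wedge E_l)&=&-\delta_{kl}\,h_k^{-1}\,{\rm Hess}\,h_k(v,w),\label{eq:R1}\\
\Rd(E_i\wedge E_j,v\wedge E_l)&=&-\delta_{kl}\,M_k(v),\label{eq:R2}\\
\Rd(E_i\wedge E_j,E_i\wedge E_j)&=&\gamma_k(\gamma_i+\gamma_j)-\gamma_i\gamma_j-\langle\mu_i,\mu_j\rangle.\label{eq:R3}
\end{eqnarray}
Here the Hessian and the inner product are those of $\mathbb R^3$, and
$$
M_k=\gamma_i(\mu_j-\mu_k)+\gamma_j(\mu_i-\mu_k).
$$
\end{lemma}

\begin{proof}
We may take $v,w$ with constant coefficients. Then $[v,E_k]=-\mu_k(v)E_k$ and $[E_i,E_j]=(\gamma_i+\gamma_j)E_k$. The connection defined by
\begin{gather*}
\nabla_vw=\nabla_vE_i=0,\qquad \nabla_{E_i}v=\mu_i(v)E_i,\qquad
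\nabla_{E_i}E_i=-{\rm grad}\log h_i,\\
\nabla_{E_i}E_j=\gamma_iE_k,\qquad \nabla_{E_i}E_k=-\gamma_iE_j
\end{gather*}
is metric and torsion-free, so it is the Levi-Civita connection. The frame is parallel along $v$ and $w$, whence $R(v,w)=0$. Next,
\begin{eqnarray*}
R(v,E_k)w&=&\{v(\mu_k(w))+\mu_k(v)\mu_k(w)\}E_k=h_k^{-1}{\rm Hess}\,h_k(v,w)E_k,\\
R(E_i,E_j)v&=&\{\gamma_i\mu_j(v)+\gamma_j\mu_i(v)-(\gamma_i+\gamma_j)\mu_k(v)\}E_k,
\end{eqnarray*}
which gives (\ref{eq:R1}) and (\ref{eq:R2}). Finally, (\ref{eq:R3}) follows from
\begin{gather*}
\nabla_{E_i}\nabla_{E_j}E_j=-\langle\mu_i,\mu_j\rangle E_i,\qquad
\nabla_{E_j}\nabla_{E_i}E_j=\gamma_i\gamma_jE_i,\\
\nabla_{[E_i,E_j]}E_j=-(\gamma_i+\gamma_j)\gamma_kE_i.
\end{gather*}
\end{proof}

The function $h_k$ does not depend on $r_k$ and is homogeneous of degree one. Its Hessian therefore has two null directions, and we now make use of both.

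\begin{prop}\label{prop:cubic}
Let
\begin{equation}\label{eq:T}
T(u_1,u_2,u_3)=\sum_{i=1}^3\frac{\partial}{\partial u_i}\left(e^{-u_i}q_{ij}q_{ik}\right).
\end{equation}
If $T\neq0$ at a point of $\Md_3^{\mathbb R}$ with distinct eigenvalues, then the sectional curvature takes both signs at this point.
\end{prop}

\begin{proof}
Let $D_k=r_k\partial_k$, $D=D_1+D_2+D_3$ and $v_k=D_k-D/3$. Both $D_k$ and $D$ lie in the kernel of ${\rm Hess}\,h_k$, hence so does $v_k$. Moreover, $\mu_l(D)=1$ for all $l$, so that $M_k(D)=0$ and $M_k(v_k)=M_k(D_k)$. For real $\epsilon$, put
$$
X=v_1+\epsilon(E_3-E_2),\qquad Y=v_2+\epsilon(E_1-E_3).
$$
Since $v_1+v_2+v_3=0$, we have
$$
X\wedge Y=v_1\wedge v_2+\epsilon\sum_kv_k\wedge E_k+
\epsilon^2(E_1\wedge E_2+E_2\wedge E_3+E_3\wedge E_1).
$$
Lemma \ref{lemma:R} now gives
\begin{equation}\label{eq:cubic}
\Rd(X\wedge Y,X\wedge Y)=-2\epsilon^3\sum_kM_k(D_k)+O(\epsilon^4).
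\end{equation}

It remains to evaluate the sum. Let
$$
z_i=\eta_{ij}+\eta_{ik}-2=-\frac{\partial}{\partial u_i}\log(q_{ij}q_{ik}).
$$
By (\ref{eq:eta}), we have $z_1+z_2+z_3=0$, $\mu_j(D_k)=\frac12\eta_{ki}$ and $\mu_i(D_k)=\frac12\eta_{kj}$. Also $\mu_k(D_k)=0$. Therefore
$$
\sum_kM_k(D_k)=\frac12\sum_i\gamma_i(\eta_{ji}+\eta_{ki})
=\frac12\sum_i\gamma_i(2-z_i)
=\frac1{2h_1h_2h_3}\sum_ih_i^2(1+z_i),
$$
where we used $2h_1h_2h_3\gamma_i=h_1^2+h_2^2+h_3^2-2h_i^2$. Inserting
$$
h_i^2=\frac{2r_1r_2r_3}{q_{12}q_{13}q_{23}}\,e^{-u_i}q_{ij}q_{ik},
$$
we obtain
$$
\sum_kM_k(D_k)=-\frac{r_1r_2r_3}{h_1h_2h_3\,q_{12}q_{13}q_{23}}\,T.
$$
If $T\ne0$, then (\ref{eq:cubic}) changes sign at $\epsilon=0$.
\end{proof}

\section{The functional equation.}\label{sec:equation}

The equation $T=0$ resembles the functional equations that occur for integrable many-body systems, see \cite{brca}. As is usual for those, we let two variables coalesce. Because of the exponential factors, the resulting differential equation splits into two, and one of them can be used to lower the order of the other.

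\begin{prop}\label{prop:equation}
Let $q$ be a profile such that $T=0$ for all distinct $u_1,u_2,u_3$. Then $q=q_W$, or $q=q_B$, or there is some $A>0$ such that
\begin{equation}\label{eq:third}
e^{u/2}q(u)\to A,\qquad \frac{q'(u)}{q(u)}\to-\frac12\qquad\mbox{as }u\to+\infty.
\end{equation}
\end{prop}

\begin{proof}
Fix $u\neq0$ and take $u_1=u+\epsilon/2$, $u_2=u-\epsilon/2$, $u_3=0$. With $p(u)=e^{-u}q(u)$, the first two terms of (\ref{eq:T}) add up to
$$
q'(\epsilon)\{p(u_1)-p(u_2)\}+q(\epsilon)\{p'(u_1)+p'(u_2)\}.
$$
By (\ref{eq:q0}), this equals
$$
-\frac2{\epsilon^3}\Big(\epsilon p'+\frac{\epsilon^3}{24}p'''\Big)
+\Big(\frac1{\epsilon^2}+q_0\Big)\Big(2p'+\frac{\epsilon^2}4p'''\Big)+O(\epsilon^2),
$$
which tends to $\frac16p'''+2q_0p'$ as $\epsilon\to0$. The third term of (\ref{eq:T}) tends to $-q^2-2qq'$. After multiplication by $e^u$, we get
$$
\frac16(q'''-3q''+3q'-q)+2q_0(q'-q)=(e^uq^2)',\qquad u\ne0.
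$$
Put $a=2q_0+\frac23$. Since $q$ is even, the even and odd parts of this equation hold separately. Integrating the odd part over $u>0$, we find a constant $C$ such that
\begin{eqnarray}
\tfrac12q''+(a-\tfrac12)q&=&-(q^2\sinh u)',\label{eq:even}\\
\tfrac16q''+(a-\tfrac16)q&=&q^2\cosh u+C.\label{eq:odd}
\end{eqnarray}
Subtracting (\ref{eq:even}) from three times (\ref{eq:odd}) and dividing by $2q$ gives
$$
q'\sinh u+2q\cosh u=a+\frac bq,\qquad b=-\frac32C.
$$
Let us consider $y=q\sinh^2u$ as a function of $t=\cosh u$. It is positive, $y(1)=1$, and the last equation reads
\begin{equation}\label{eq:y}
\frac{dy}{dt}=a+\frac{b(t^2-1)}y.
\end{equation}

Suppose first that $b=0$. Then $y=at+1-a$, that is,
$$
q(u)=\frac{a\cosh u+1-a}{\sinh^2u}=2ae^{-u}+4(1-a)e^{-2u}+\dots
$$
Comparing the coefficients of $e^{-2u}$ in (\ref{eq:odd}), we get
$$
4(1-a)\Big(a+\frac12\Big)=8a(1-a).
$$
Hence $a=1$ or $a=1/2$, which means that $q=q_B$ or $q=q_W$.

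Let now $b\ne0$. From (\ref{eq:y}),
$$
y(t)^2=1+2a\int_1^ty(s)ds+2b\int_1^t(s^2-1)ds.
$$
The maximum $\bar y$ of $y$ on $[1,t]$ thus satisfies $\bar y^2\le1+2|a|t\bar y+|b|t^3$, so that $y=O(t^{3/2})$. Inserting this back, we obtain $y^2=\frac23bt^3+O(t^{5/2})$. It follows that $b>0$ and $y\sim(2b/3)^{1/2}t^{3/2}$. By (\ref{eq:y}), also $(t/y)\,dy/dt\to3/2$. Since $q=y/(t^2-1)$, we have (\ref{eq:third}).
\end{proof}

The third alternative cannot occur for a monotone metric, because $F(x)\le(1+x)/2$ implies $q\le q_B$. For other kernel metrics, we rule it out by a different choice of planes.

\begin{lemma}\label{lemma:third}
If (\ref{eq:third}) holds, then the sectional curvature of $\Md_3^{\mathbb R}$ takes both signs.
\end{lemma}

\begin{proof}
The function $h(s)=\sqrt{2m(1,s)}$ is positive on $(0,1)$ and vanishes at $s=1$. It also tends to $0$ as $s\to0$, since $m(1,s)\sim s^{1/2}/A$. Hence $h''(s)<0$ for some $s\in(0,1)$. By (\ref{eq:R1}), the plane $\partial_2\wedge E_3$ has positive curvature at $r=(1,s,2)$.

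Next, let $r=(N^2,N,1)$ and $N\to\infty$. Then $h_1^2,h_2^2,h_3^2$ are asymptotic to $2/A$ times $N^{3/2},N^3,N^{7/2}$, respectively. Hence $\gamma_k=O(N^{-1/2})$ for all $k$. The only variable common to $h_1$ and $h_2$ is $r_3$, and $\eta(u)\to1/2$ as $u\to-\infty$. Therefore
$$
\langle\mu_1,\mu_2\rangle=\frac14\eta_{32}\eta_{31}\to\frac1{16}.
$$
By (\ref{eq:R3}), the curvature of $E_1\wedge E_2$ tends to $-1/16$.
\end{proof}

\section{Sectional curvature bounds.}\label{sec:sectional}

We can now give the classification on the cone.

\begin{theorem}\label{theorem:cone}
Let $n\ge3$ and let $\lambda$ be a kernel metric of order $\alpha\ne0$ on $\Md_n$ or on $\Md_n^{\mathbb R}$.
\begin{enumerate}
\item[(i)] The sectional curvature is nonnegative if and only if $\lambda$ is a multiple of the pull-back of the Bures metric or of the WY metric by $\rho\mapsto\rho^{2\alpha}$.
\item[(ii)] The sectional curvature is nonpositive if and only if $\lambda$ is a multiple of the pull-back of the WY metric by this map. In this case, $\lambda$ is flat.
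\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the curvature does not change sign. By Lemma \ref{lemma:transfer} (i), the same holds on $\Md_3^{\mathbb R}$, so that $T=0$ by Proposition \ref{prop:cubic}. Proposition \ref{prop:equation} and Lemma \ref{lemma:third} show that the profile is $q_B$ or $q_W$, and these are the profiles of the two pull-backs.

Conversely, by Examples \ref{ex:wy} and \ref{ex:bures}, the curvature is zero for $q_W$ and nonnegative for $q_B$. In the latter case, $\sqrt{2m(1,s)}=(1-s^2)/\sqrt{1+s^2}$ is not affine on $(0,1)$. By (\ref{eq:R1}), some sectional curvature is then nonzero, hence positive.
\end{proof}

On the state space, a block of small trace magnifies the curvature of the cone.

\begin{theorem}\label{theorem:states}
Let $\lambda$ be a monotone metric and let $K$ be the sectional curvature of $(\Dd_n,\lambda)$. For $n\ge4$, the following are equivalent.
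\begin{enumerate}
\item[(i)] $K$ is bounded below.
\item[(ii)] $K\ge1/4$.
\item[(iii)] $\lambda$ is the Bures metric or the WY metric.
\end{enumerate}
Likewise, the following are equivalent.
\begin{enumerate}
\item[(i')] $K$ is bounded above.
\item[(ii')] $K\le1/4$.
\item[(iii')] $\lambda$ is the WY metric.
\end{enumerate}
The equivalences {\rm (ii)$\iff$(iii)} and {\rm (ii')$\iff$(iii')} hold also for $n=3$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:transfer} (ii) and (iii), condition (ii) holds if and only if $\Md_n$ has nonnegative curvature, and (ii') holds if and only if it has nonpositive curvature. For $n\ge3$, Theorem \ref{theorem:cone} with $\alpha=1/2$ therefore gives (ii)$\iff$(iii) and (ii')$\iff$(iii').

Let $n\ge4$ and suppose that $\Md_3$ has a sectional curvature $K_0\ne0$ at $\rho_0$. The map $\rho\mapsto\epsilon\rho$ multiplies $\lambda$ by $\epsilon$, so there is a plane of curvature $K_0/\epsilon$ at $\epsilon\rho_0$. For small $\epsilon>0$, let
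$$
\rho_\epsilon=\epsilon\rho_0\oplus\frac{1-\epsilon\Tr\rho_0}{n-3}I_{n-3}\in\Dd_n.
$$
By Lemma \ref{lemma:transfer} (i) and (iii), $\Dd_n$ has a plane at $\rho_\epsilon$ with curvature $1/4+\tau_\epsilon K_0/\epsilon$, where $\tau_\epsilon\ge1$. Thus (i) excludes $K_0<0$ and (i') excludes $K_0>0$. Theorem \ref{theorem:cone} for $\Md_3$ now gives (i)$\implies$(iii) and (i')$\implies$(iii'). The implications (ii)$\implies$(i) and (ii')$\implies$(i') are trivial.
\end{proof}

\begin{remark}
For a monotone metric, $T$ is symmetric, and it is real analytic on the connected set $u_1>u_2>u_3$. If the metric is neither Bures nor WY, then $T\ne0$ on a dense open set, by Proposition \ref{prop:equation}. For $n\ge3$, both signs of $K-1/4$ therefore occur at every point of a dense open subset of $\Dd_n$.
\end{remark}

In particular, no third monotone metric can be obtained as a quotient of a sphere of purifications, however the quotient map is chosen.

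\begin{coro}
Let $n\ge4$ and let $\lambda$ be monotone. Suppose that there is a Riemannian submersion onto $(\Dd_n,\lambda)$ from a manifold whose sectional curvature is bounded below. Then $\lambda$ is the Bures metric or the WY metric.
\end{coro}

\begin{proof}
By O'Neill's formula \cite{oneill}, the lower bound passes to $\Dd_n$.
\end{proof}

Let $f_a(x)=x^a/a$ for $a\neq0$ and $f_0(x)=\log x$. The mixed-power-Euclidean metric with real parameters $a,b$ is given by the kernel
$$
c(x,y)=\frac{f_a(x)-f_a(y)}{x-y}\,\frac{f_b(x)-f_b(y)}{x-y}.
$$
For $a=b$ it is flat, and for $a=-b\neq0$ it is the power-affine metric. For $a+b=1$, we get the Wigner-Yanase-Dyson and Kubo-Mori metrics. The next statement was observed numerically in \cite{thpe}.

\begin{coro}
If $n\ge3$ and $a\ne\pm b$, then the sectional curvature of the mixed-power-Euclidean metric on $\Md_n^{\mathbb R}$ takes both signs.
\end{coro}

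\begin{proof}
The order is $(a+b)/2\ne0$. With $s=a/(a+b)$, the profile is given by
$$
\frac1{q(u)}=\frac{\sinh su}{s}\cdot\frac{\sinh(1-s)u}{1-s},
$$
where the limit is understood for $s=0,1$. This is an entire function, while $1/q_B$ has poles. Its coefficient of $u^4$ is $(s^2+(1-s)^2)/6$, which agrees with the coefficient $1/12$ in $1/q_W$ only for $s=1/2$. Hence $q\neq q_B,q_W$ and Theorem \ref{theorem:cone} applies.
\end{proof}

\section{Scalar curvature bounds.}\label{sec:scalar}

From now on, $\lambda$ is monotone and $S$ denotes the scalar curvature of $(\Md_n,g)$. It is a homogeneous function of $r=(r_1,\dots,r_n)$ of degree $-2$. By Lemma \ref{lemma:transfer} (ii), if the scalar curvature of $\Dd_n$ is bounded, or bounded below, then so is $S$ on the set $|r|\ge1$.

We first write the formula of Dittmann \cite{ditt00} in our coordinates. We put $\eta'_{ij}=\eta'(u_i-u_j)$.

\begin{lemma}\label{lemma:S}
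If the eigenvalues are distinct, then
\begin{eqnarray}\label{eq:S}
S&=&2n\sum_{i<j}\frac1{m_{ij}}-\sum_i\sum_{\substack{j<k\\ j,k\ne i}}\frac{m_{jk}}{m_{ij}m_{ik}}\\
&&-\sum_i\frac1{r_i^2}\Big\{\sum_{j\ne i}\big(2\eta'_{ij}-2\eta_{ij}+\tfrac12\eta_{ij}^2\big)+\Big(\sum_{j\ne i}\eta_{ij}\Big)^2\Big\}.\nonumber
\end{eqnarray}
\end{lemma}

\begin{proof}
By (\ref{eq:g}), $g=\sum_idr_i^2+g_r$, where $g_r$ is an invariant metric on the flag manifold of $SU(n)$. On the two-dimensional root space $(ij)$, it equals $m_{ij}/2n$ times the negative of the Killing form. The nonzero structure constants in the sense of Wang and Ziller belong to the triples $(ij),(jk),(ik)$ and are equal to $1/n$. Their formula \cite{wazi} for the scalar curvature of $g_r$ gives the first line of (\ref{eq:S}).

Let $B_i=\frac12g_r^{-1}\partial_ig_r$ be the shape operators of the orbits. By the Gauss equation, the planes tangent to the orbit contribute in addition $\sum_i\{\Tr B_i^2-(\Tr B_i)^2\}$. The planes spanned by some $\partial_i$ and a vector tangent to the orbit contribute $-2\sum_i\Tr(\partial_iB_i+B_i^2)$, and the planes $\partial_i\wedge\partial_j$ have zero curvature. Now $B_i$ acts as $\eta_{ij}/2r_i$ on the root space $(ij)$, $j\ne i$, and as zero on the others. This gives the second line.
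\end{proof}

We will also need the behaviour of $\eta$ for large $|u|$. With $x=e^{2u}=r^2/s^2$, we have
\begin{equation}\label{eq:mF}
m(r,s)=\frac{(r^2-s^2)^2}{4s^2F(x)},\qquad
\eta(u)=\frac{4x}{x-1}-\frac{2xF'(x)}{F(x)}.
\end{equation}
By L\"owner's theorem \cite{bhatia}, $F$ is real analytic and
$$
F(x)=F(0)+\int_{(0,\infty]}\frac{x(1+s)}{x+s}\,d\nu(s)
$$
for a finite positive measure $\nu$. Differentiating under the integral, we see that
\begin{equation}\label{eq:Fbounds}
0\le xF'(x)\le F(x)-F(0),\qquad 0\le-x^2F''(x)\le2(F(x)-F(0)).
\end{equation}
Hence $F(x)/F(y)\le\max\{1,x/y\}$, and $\eta,\eta'$ are bounded for $|u|\ge1$. If $F(0)>0$, then $\eta(u)$ and $\eta'(u)$ tend to $0$ as $u\to-\infty$.

\begin{prop}\label{prop:regular}
Let $n\ge2$. If the scalar curvature of $(\Dd_n,\lambda)$ is bounded below, then $F(0)>0$.
\end{prop}

\begin{proof}
Fix distinct $r_2,\dots,r_n\ge1$ and let $r_1=e^t$, $t\le-1$. By (\ref{eq:mF}) and (\ref{eq:Fbounds}), the quantities $1/m_{1j}$ and $m_{1j}/m_{1k}$ are bounded. So all terms in (\ref{eq:S}) are bounded, except the one with $i=1$ in the second line. Dropping the squares in that term, we get
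$$
S\le 2e^{-2t}\sum_{j>1}(\eta_{1j}-\eta'_{1j})+O(1).
$$
Since $S$ is bounded below, there is a constant $C$ such that
$$
-\sum_{j>1}\eta(t-u_j)\le-\sum_{j>1}\eta'(t-u_j)+Ce^{2t}.
$$
As $\eta$ is bounded, the integral of the right hand side over $[-N,-1]$ is bounded uniformly in $N$. On the other hand, (\ref{eq:mF}) shows that for $u<0$,
$$
-\eta(u)\ge\frac d{du}\log F(e^{2u})\ge0.
$$
It follows that $\log F$ is bounded below near $0$.
\end{proof}

\begin{theorem}\label{theorem:scalar}
Let $n\ge3$ and let $\lambda$ be a monotone metric. The scalar curvature of $(\Dd_n,\lambda)$ is bounded if and only if $\lambda$ is the WY metric.
\end{theorem}

\begin{proof}
The WY metric has constant curvature. Conversely, let the scalar curvature be bounded. Then $F(0)>0$ by Proposition \ref{prop:regular}. Fix $u\ne0$ and distinct $r_3,\dots,r_n\ge1$, and let
$$
r_1=\epsilon e^{u/2},\qquad r_2=\epsilon e^{-u/2},\qquad \epsilon\to0.
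$$
Then $\epsilon^2/m_{12}=q(u)$. For $k\ge3$, both $m_{1k}$ and $m_{2k}$ tend to $r_k^2/(4F(0))$, while $\eta_{1k},\eta_{2k},\eta'_{1k},\eta'_{2k}$ tend to $0$.

Let us multiply (\ref{eq:S}) by $\epsilon^2$. The left hand side tends to $0$, and the first line on the right tends to $2nq(u)-2(n-2)q(u)=4q(u)$. In the second line, only $\eta_{12}$, $\eta_{21}$ and their derivatives survive. We obtain
\begin{equation}\label{eq:S2}
4q(u)-\sum_{\pm}e^{\mp u}\Big\{2\eta'(\pm u)-2\eta(\pm u)+\frac32\eta(\pm u)^2\Big\}=0.
\end{equation}

Write $q=q_We^\psi$. The function $\psi$ is even and real analytic on $\mathbb R$, with $\psi(0)=0$, and $\eta(u)=1+\coth(u/2)-\psi'(u)$. Equation (\ref{eq:S2}) becomes
$$
\frac{e^\psi-1}{\sinh^2(u/2)}+\Big(4\psi''+6\psi'\coth\frac u2-3(\psi')^2\Big)\cosh u-2\psi'\sinh u=0.
$$
Suppose that $\psi$ is not identically zero, and let $\beta u^d$, $d\ge2$, be the first nonzero term of its Taylor series. Then the coefficient of $u^{d-2}$ on the left is
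$$
\{4+4d(d-1)+12d\}\beta=4(d+1)^2\beta\ne0,
$$
a contradiction. Hence $q=q_W$.
\end{proof}

\begin{coro}
Let $n\ge3$. If a monotone metric on $\Dd_n$ has constant scalar curvature, then it is the WY metric. In particular, no other monotone metric on $\Dd_n$ is Einstein or locally homogeneous.
\end{coro}

\begin{proof}
Einstein metrics and locally homogeneous metrics have constant scalar curvature, so all the assertions follow from Theorem \ref{theorem:scalar}.
\end{proof}

\end{document}
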